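\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hC}{\widehat{\mathcal{C}}_J}
\newcommand{\hD}{\widehat{\mathcal{D}}_K}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\FlatCart}{\mathbf{FlatCart}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Inductive local fibrations and morphisms of relative toposes}
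\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartoli and Caramello proved that a morphism of sites between two local fibrations induces a morphism of relative toposes exactly when it preserves locally cartesian arrows. We determine all the comorphisms of sites for which this criterion, and the resulting relative Diaconescu theorem, are valid. They are the \emph{inductive local fibrations}, whose lifting problems can be solved by a well-founded succession of localizations. This class is strictly larger than that of local fibrations, and the length of the induction admits no ordinal bound. For an arbitrary comorphism, the criterion becomes true once arrows are replaced by families, and we identify the relative topos classifying the flat functors which only preserve the arrows. We also extend the indexed weak Diaconescu theorem, and find its exact range when locally cartesian arrows have pullbacks preserved by the comorphism.
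\end{abstract}

\tableofcontents

\section{Introduction}

Diaconescu's theorem describes the geometric morphisms towards a sheaf topos as the flat continuous functors on its site. Over a base topos $\hC$, the site is replaced by a comorphism $p:(\cD,K)\to(\cC,J)$. One then needs a further condition on a flat functor, ensuring that the induced geometric morphism commutes with the structure morphisms.

Giraud \cite{Giraud} found such a condition for cartesian stacks. Working with the relative sites of Caramello and Zanfa \cite{CZ}, Bartoli and Caramello \cite{BC1} showed that, for any fibration, it is enough to preserve cartesian arrows. For general comorphisms they gave cofinality and filteredness conditions; the cofinality approach is developed further by Caramello and Osmond \cite{CO}.

In \cite{BC2}, Bartoli and Caramello introduced \emph{locally cartesian arrows} and \emph{local fibrations}. Their main theorem states that a morphism of sites between two local fibrations induces a morphism of relative toposes if and only if it preserves locally cartesian arrows. They deduced a relative Diaconescu theorem, proved an indexed weak version for continuous functors, and later allowed a change of base \cite{BC3}.

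Locally cartesian arrows are defined for every comorphism, so this criterion always makes sense. It is not always true, and this raises the question of its range of validity.

This paper answers that question. We attach to $p$ a category of \emph{lifting problems} and four explicit ways of localizing such a problem. We call $p$ an \emph{inductive local fibration} when each problem is solved by a well-founded tree of localizations; for a local fibration, two steps are enough. Our main result, Theorem \ref{thm:main}, is that \emph{the criterion holds for all morphisms of sites with source $p$ if and only if $p$ is an inductive local fibration}. The same condition is necessary and sufficient for the relative Diaconescu theorem. No hypothesis on the target is needed.

The new class contains every comorphism with a fully faithful right adjoint, such as the abelianization of finite groups, which is not a local fibration. The induction in its definition cannot be avoided: arbitrarily large ordinals are needed, and even for trivial topologies no sentence of the infinitary logic $L_{\infty\omega}$ defines the class.

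The paper is organized as follows.

Section \ref{sec:prelim} fixes the notation and recalls the results of \cite{BC2} that we improve.

Section \ref{sec:ilf} introduces lifting problems, locally cartesian families and inductive local fibrations. The category of lifting problems is the fibration of generalized elements of $p$ considered by Caramello \cite[Theorem 3.24]{Car}, but we give it a different topology. Two of our four localizations are modelled on the coverings of Deligne's oriented product of toposes \cite{Illusie}. The other two are the usual coverings which force an arrow to become invertible.

Section \ref{sec:main} begins with two theorems valid for every comorphism. The first says that a morphism of sites induces a morphism of relative toposes if and only if it preserves locally cartesian \emph{families}. It should be regarded as a condensed form of the general criteria of \cite{BC1,CO}; its advantage is that it consists of a single covering condition. The second identifies the relative topos classifying the flat continuous functors which preserve locally cartesian arrows. The main theorem follows.

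Section \ref{sec:comparison} compares inductive local fibrations with local fibrations. We show that lifts are only needed on a covering of the terminal object, and we describe a situation in which the hypothesis of \cite{BC2} is necessary. We then construct the examples of unbounded rank.

Section \ref{sec:weak} treats the indexed weak Diaconescu theorem. We prove it for the \emph{strict} inductive local fibrations, which again form a larger class than local fibrations. We determine its exact range in two cases: when locally cartesian arrows have pullbacks preserved by $p$, and when the topologies are trivial and $\cD$ is Cauchy-complete. For the remaining sites we give a necessary condition and a sufficient one, but not a characterization.

\section{Preliminaries}\label{sec:prelim}

Sites are small and toposes are Grothendieck toposes. As in \cite{BC2}, we write $\widehat{\cD}$ for presheaves and $\hD$ for sheaves, $y$ for the Yoneda embedding, $a_K$ for sheafification and $l_K=a_Ky$. Comma categories are written $(F/G)$. An \emph{element} of an object $X$ of a topos is an arrow $U\to X$. A statement about elements holds \emph{locally} if it holds after restriction along an epimorphic family with codomain $U$.

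\subsection{Flat and continuous functors}\label{sub:flat}

Let $F:\cD\to\cG$ be a functor into a topos, and $F_!:\widehat{\cD}\to\cG$ its colimit-preserving extension. The functor $F$ is \emph{continuous} if it sends $K$-covering sieves to colimit cocones. In this case $F_!$ inverts every arrow inverted by $a_K$, and restricts to a colimit-preserving functor $\hD\to\cG$, also written $F_!$. The functor $F$ is \emph{flat} if $F_!$ preserves finite limits. We use the following classical facts \cite[Chapter VII and Appendix]{MM}.

\begin{enumerate}[(a)]
\item $F$ is flat if and only if, for every finite diagram $(d_j)$ in $\cD$ and every compatible family of elements $s_j\in F(d_j)$, there exist locally a cone $(r_j:d_0\to d_j)$ and an element $s_0\in F(d_0)$ with $F(r_j)s_0=s_j$.
\item A flat functor is continuous if and only if it sends covering sieves to epimorphic families.
\item The assignment $h\mapsto h^*l_K$ is an equivalence between geometric morphisms $\cG\to\hD$ and flat continuous functors $\cD\to\cG$.
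\item Every object of a topos is a colimit of objects of any given generating family.
\end{enumerate}

A functor $A:(\cD,K)\to(\cD',K')$ is continuous when $l_{K'}A$ is continuous. It is a \emph{morphism of sites} when $l_{K'}A$ is flat and continuous, and it then induces a geometric morphism $\Sh(A):\widehat{\cD'}_{K'}\to\hD$.

\subsection{Functors towards a canonical stack}

Throughout the paper, $p:(\cD,K)\to(\cC,J)$ is a \emph{comorphism of sites}: every $J$-covering sieve on an object $p(d)$ contains the image of a $K$-covering sieve on $d$. It induces a geometric morphism $C_p:\hD\to\hC$ such that $C_p^*a_J(Q)\cong a_K(Q\circ p^{\op})$, naturally in the presheaf $Q$ \cite[\S3.3]{Car}. The action of $p$ on arrows gives a natural transformation
\[
\eta_d:l_K(d)\to C_p^*l_Jp(d).
\]
A \emph{relative site} is a comorphism which is a fibration.

Let $g:\cG\to\hC$ be a relative topos. We always write $G=g^*l_J$; this functor is flat and continuous. The canonical stack of $g$ is the fibration $(\cG/g^*)\to\hC$, whose cartesian arrows are the pullback squares. A functor over $\cC$ from $\cD$ to its restriction $(\cG/G)$ amounts to the following data.

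\begin{defn}
A \emph{pair over $g$} consists of a functor $F:\cD\to\cG$ and a natural transformation $\alpha:F\Rightarrow Gp$. It is called flat, or continuous, when $F$ is. A morphism $(F,\alpha)\to(F',\alpha')$ is a natural transformation $\gamma:F\Rightarrow F'$ with $\alpha'\gamma=\alpha$.
\end{defn}

A continuous pair determines a natural transformation $\widetilde\alpha:F_!C_p^*\Rightarrow g^*$. Its component at $l_J(c)$ is the arrow
\begin{equation}\label{eq:mate}
F_!C_p^*l_J(c)\cong\colim_{(d,\;v:p(d)\to c)}F(d)\longrightarrow G(c)
\end{equation}
with legs $G(v)\alpha_d$. By the Yoneda lemma, every transformation $\theta:F_!C_p^*\Rightarrow g^*$ arises from a unique $\alpha$, namely $\alpha_d=\theta_{l_Jp(d)}\circ F_!(\eta_d)$; see also \cite[\S4.2]{CZ}.

\begin{defn}
A flat continuous pair is \emph{relative} if $\widetilde\alpha$ is invertible.
\end{defn}

The relative pairs over $g$ thus form a category equivalent to the category $\Geom_{\hC}([g],[C_p])$ of relative geometric morphisms.

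Now let $p':(\cD',K')\to(\cC,J)$ be a second comorphism, $A:\cD\to\cD'$ a functor and $\varphi:p'A\Rightarrow p$ a natural transformation. The \emph{pair associated with $A$} is the pair over $C_{p'}$ given by
\[
F=l_{K'}A,\qquad \alpha_d=C_{p'}^*l_J(\varphi_d)\circ\eta_{A(d)}.
\]
Here $\widetilde\alpha$ is the transformation $\widetilde\varphi$ of \cite{BC1,BC2}. As in those papers, a morphism of sites $A$ \emph{induces a morphism of relative toposes} when this transformation is invertible.

\subsection{Locally cartesian arrows and local fibrations}

A pair $(F,\alpha)$ is \emph{cartesian at} an arrow $w:d'\to d$ if the following square is a pullback:
\[\begin{tikzcd}
F(d') \arrow[r,"F(w)"] \arrow[d,"\alpha_{d'}"'] & F(d) \arrow[d,"\alpha_d"]\\
Gp(d') \arrow[r,"Gp(w)"'] & Gp(d).
\end{tikzcd}\]

\begin{defn}[{\cite[\S3]{BC2}}]\label{def:locfib}
An arrow of $\cD$ is \emph{locally cartesian} if the pair $(l_K,\eta)$ is cartesian at it. The comorphism $p$ is a \emph{local fibration} if, for every $u:c\to p(d)$, there are a $J$-covering family $(v_j:p(d_j)\to c)$ and locally cartesian arrows $w_j:d_j\to d$ with $uv_j=p(w_j)$.
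\end{defn}

Cartesian arrows are locally cartesian, and the converse holds when $K$ is trivial. By the pasting lemma, if $w$ is locally cartesian, then $ww'$ is locally cartesian if and only if $w'$ is.

We call a pair \emph{cartesian} if it is cartesian at every locally cartesian arrow. When $\varphi$ is invertible, the pair associated with $A$ is cartesian exactly when $A$ preserves locally cartesian arrows. We write $\FlatCart(p,g)$ for the category of flat continuous cartesian pairs over $g$. The main result of \cite{BC2} reads as follows; we shall recover it without using it.

\begin{thm}[{\cite[Theorems 4.3.1 and 4.3.3]{BC2}}]\label{thm:BC}
Let $p$ and $p'$ be local fibrations. A morphism of sites $A$ with $p'A\cong p$ induces a morphism of relative toposes if and only if it preserves locally cartesian arrows. Moreover $\Geom_{\hC}([g],[C_p])\simeq\FlatCart(p,g)$ for every relative topos $g$.
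\end{thm}

\section{From local to inductive local fibrations}\label{sec:ilf}

The definition of a local fibration allows a lifting problem to be localized only once, and only in the base. In this section we organize lifting problems into a category, so that they can be localized repeatedly.

\subsection{Lifting problems and locally cartesian families}

\begin{defn}
A \emph{lifting problem} is an object $x=(c,d,u)$ of the comma category $\cP=(\cC/p)$, where $u:c\to p(d)$. An arrow $(v,r):(c',d',u')\to(c,d,u)$ consists of $v:c'\to c$ and $r:d'\to d$ with $uv=p(r)u'$. We define $\pi:\cP\to\cC$ and $\iota:\cD\to\cP$ by
\[
\pi(c,d,u)=c,\qquad \iota(d)=(p(d),d,1_{p(d)}).
\]
A \emph{partial lift} of $x$ is an arrow $\iota(e)\to x$, that is, a couple $(v:p(e)\to c,\ r:e\to d)$ with $uv=p(r)$.
\end{defn}

The functor $\iota$ is fully faithful and $\pi\iota=p$. The partial lifts of $x$ form a presheaf on $\cD$,
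\[
L_x=\cP(\iota(-),x)\cong y(d)\times_{\cC(p-,\,p(d))}\cC(p-,c).
\]
An arrow $w:d'\to d$ of $\cD$ gives a lifting problem and a partial lift of it:
\[
x_w=(p(d'),d,p(w)),\qquad \widehat w=(1,w):\iota(d')\to x_w .
\]

Every pair $(F,\alpha)$ extends to a functor
\[
F^\sharp:\cP\to\cG,\qquad F^\sharp(c,d,u)=F(d)\times_{Gp(d)}G(c),
\]
and we identify $F^\sharp\iota$ with $F$. The arrows $F^\sharp(\xi)$, for $\xi$ a partial lift of $x$, are the legs of a comparison arrow
\[
\nu_x:F_!(L_x)\to F^\sharp(x),
\]
which is natural in $x$, and invertible when $x=\iota(e)$.

\begin{prop}\label{prop:nu}
\begin{enumerate}[(i)]
\item For the pair $(l_K,\eta)$ we have $l_K^\sharp(x)\cong a_K(L_x)$, naturally in $x$.
\item A pair is cartesian at $w$ if and only if $F^\sharp(\widehat w)$ is invertible. If the pair is continuous and $w$ is locally cartesian, this holds if and only if $\nu_{x_w}$ is invertible.
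\item If the pair is flat and continuous, $\nu_x$ is the arrow
\[
F(d)\times_{F_!C_p^*l_Jp(d)}F_!C_p^*l_J(c)\longrightarrow F(d)\times_{Gp(d)}G(c)
\]
induced by $\widetilde\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (iii), apply the left exact functors $a_K$ and $F_!$ to the pullback describing $L_x$.

The first assertion of (ii) restates the definition. For the second, $F^\sharp(\widehat w)$ is the composite of $\nu_{x_w}$ with the image under $F_!$ of $\widehat w:y(d')\to L_{x_w}$. By (i), the latter arrow is inverted by $a_K$, hence by $F_!$.
\end{proof}

A lifting problem need not have a best partial lift, but it always has a family of partial lifts through which all the others factor.

\begin{defn}
A family $(\xi_j:\iota(d_j)\to x)$ of partial lifts is \emph{locally cartesian} if it generates a $K$-dense subpresheaf of $L_x$. Explicitly, every partial lift $\iota(e)\to x$ must factor through members of the family after restriction along a $K$-covering of $e$. A pair \emph{preserves} this family if the arrows $F^\sharp(\xi_j)$ are jointly epimorphic.
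\end{defn}

By Proposition \ref{prop:nu}(i), a family is locally cartesian if and only if the $l_K^\sharp(\xi_j)$ are jointly epimorphic. So, when $\varphi$ is invertible, the pair associated with $A$ preserves a family $(v_j,r_j)$ exactly when $(v_j\varphi_{d_j},A(r_j))$ is a locally cartesian family for $p'$ on $(c,A(d),\varphi_d^{-1}u)$.

\subsection{Inductive local fibrations}

\begin{defn}\label{def:elementary}
Let $x=(c,d,u)$. The \emph{elementary sieves} on $x$ are the following sets of arrows $(v,r):(c',d',u')\to x$.
\begin{enumerate}[(1)]
\item Given a $J$-covering sieve $R$ on $c$: the arrows with $v\in R$.
\item Given a $K$-covering sieve $S$ on $d$: the arrows with $r\in S$.
\item Given a locally cartesian $w:e'\to e$, and arrows $k:d\to e$ and $t:c\to p(e')$ with $p(w)t=p(k)u$: the arrows for which there exists $k':d'\to e'$ with $wk'=kr$ and $p(k')u'=tv$.
\item Given a locally cartesian $w:e'\to e$, and arrows $k_1,k_2:d\to e'$ with $wk_1=wk_2$ and $p(k_1)u=p(k_2)u$: the arrows with $k_1r=k_2r$.
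\end{enumerate}
\end{defn}

Types (3) and (4) test the existence and uniqueness parts of the universal property of $w$ against $u$, rather than against an identity. A sieve of type (3) is the pullback, along $(t,k):x\to x_w$, of the sieve generated by $\widehat w$. A sieve of type (4) is the equalizing sieve of two arrows $x\to\iota(e')$ having the same composite with $\widehat w$. It follows that the pullback of an elementary sieve along any arrow of $\cP$ is elementary of the same type.

\begin{defn}
A \emph{move} on $x$ is a family of arrows generating an elementary sieve on $x$. The \emph{strict moves} are the families generating a sieve of type (1) or (2), and the single arrows
\[
(1_c,w):(c,d',u')\to(c,d,p(w)u'),\qquad w:d'\to d\ \text{locally cartesian}.
\]
Such an arrow generates the sieve of type (3) given by $w$, $k=1_d$ and $t=u'$.

We define by recursion on the ordinal $\lambda$ when a sieve $R$ on $x$ has \emph{rank at most $\lambda$}: either $R$ is maximal, or there is a move $(\xi_j)$ on $x$ such that each $\xi_j^*R$ has rank at most $\lambda_j$ for some $\lambda_j<\lambda$. The \emph{strict rank} is defined in the same way with strict moves.
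\end{defn}

\begin{prop}\label{prop:topology}
The sieves which have a rank form a Grothendieck topology $K^\sharp$ on $\cP$, the smallest one containing the elementary sieves. If $R$ is not maximal and has rank at most $\lambda$, there is an elementary sieve $T$ such that $\xi^*R$ has rank less than $\lambda$ for every $\xi\in T$.
\end{prop}

\begin{proof}
We first prove the last assertion, together with the stability of ``rank at most $\lambda$'' under pullback, by induction on $\lambda$. Let $(\xi_j)$ be a move witnessing the rank of a non-maximal sieve $R$, and let $T$ be the sieve it generates. Each $\xi\in T$ factors through some $\xi_j$, so $\xi^*R$ has rank less than $\lambda$ by induction. For any $\zeta:x'\to x$, the elementary sieve $\zeta^*T$ then witnesses that $\zeta^*R$ has rank at most $\lambda$.

For transitivity, suppose that $R$ has a rank and that $\xi^*R'$ has a rank for every $\xi\in R$. We argue by induction on the rank of $R$. If $R$ is maximal, take $\xi=1_x$. Otherwise choose a witnessing move $(\xi_j)$. By induction each $\xi_j^*R'$ has a rank. These ranks are bounded, so $R'$ has a rank.

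Elementary sieves have rank at most $1$. By induction again, a topology containing them contains every sieve which has a rank.
\end{proof}

\begin{defn}
Let $\Sol_x$ be the sieve on $x$ generated by its partial lifts. We say that $p$ is an \emph{inductive local fibration} if $\Sol_x$ has a rank for every lifting problem $x$. It is a \emph{strict} inductive local fibration if every $\Sol_x$ has a strict rank.
\end{defn}

In other words, each lifting problem must be the root of a well-founded tree of moves, every leaf of which maps to the root through a partial lift.

\begin{prop}\label{prop:locfib}
A local fibration is a strict inductive local fibration, with strict ranks at most $2$.
\end{prop}

\begin{proof}
With the notation of Definition \ref{def:locfib}, the arrows $(v_j,1_d):x_{w_j}\to(c,d,u)$ generate a sieve of type (1). Each $\widehat{w_j}:\iota(d_j)\to x_{w_j}$ is a strict move, and the composites are partial lifts.
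\end{proof}

\subsection{The relative site of lifting problems}

The next proposition shows that cartesian pairs respect the moves.

\begin{prop}\label{prop:extension}
Let $(F,\alpha)$ be a continuous cartesian pair.
\begin{enumerate}[(i)]
\item The functor $F^\sharp$ sends the sieves of types (1) and (2) to colimit cocones, and inverts the strict moves $(1_c,w)$.
\item If $F$ is flat, then $F^\sharp$ is flat and $K^\sharp$-continuous.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We regard sieves as full subcategories of slice categories, and use that colimits in $\cG$ are stable under pullback. Let $x=(c,d,u)$.

Let $T$ be the sieve of type (1) given by $R$. The functor $R\to T$ sending $v:c'\to c$ to $(v,1_d):(c',d,uv)\to x$ is right adjoint to the projection, hence cofinal. Since $G$ is continuous,
\[
\colim_TF^\sharp\cong\colim_{(c'\to c)\in R}F(d)\times_{Gp(d)}G(c')\cong F^\sharp(x).
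\]

Let $T$ be the sieve of type (2) given by $S$. The projection $T\to S$ is an opfibration, so the colimit may be computed fibre by fibre. The fibre over $r:d'\to d$ is the category of elements of the presheaf $y(c)\times_{y(p(d))}y(p(d'))$ on $\cC$. Since $G$ is flat, the colimit of $F^\sharp$ over this fibre is
\[
F(d')\times_{Gp(d')}\bigl(Gp(d')\times_{Gp(d)}G(c)\bigr)\cong F(d')\times_{Gp(d)}G(c).
\]
Since $F$ is continuous, the colimit of these objects over $S$ is $F^\sharp(x)$.

Finally, $F^\sharp(1_c,w)$ is invertible by the pasting lemma, because the pair is cartesian at $w$.

(ii) We check \ref{sub:flat}(a). Take a finite diagram $x_j=(c_j,d_j,u_j)$ in $\cP$ and compatible elements $(s_j,z_j)\in F^\sharp(x_j)$. By flatness of $F$, there are locally a cone $(r_j:d_0\to d_j)$ and $s_0\in F(d_0)$ with $F(r_j)s_0=s_j$.

Form the finite diagram in $\cC$ consisting of the diagrams $(c_j)$ and $(p(d_j))$, the object $p(d_0)$, and the arrows $u_j$ and $p(r_j)$. The elements $z_j$, $\alpha(s_j)$ and $\alpha(s_0)$ are compatible. By flatness of $G$, they come locally from an element $z_0\in G(c_0)$ along a cone with legs $v_j:c_0\to c_j$ and $u_0:c_0\to p(d_0)$. Then the $(v_j,r_j):(c_0,d_0,u_0)\to x_j$ form a cone, which carries $(s_0,z_0)$ to the given elements. So $F^\sharp$ is flat.

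Now $(F^\sharp)_!$ preserves finite limits and images, and $F^\sharp(\widehat w)$ is invertible for $w$ locally cartesian. By the description following Definition \ref{def:elementary}, $F^\sharp$ therefore sends the sieves of types (3) and (4) to epimorphic families. It does so for types (1) and (2) by (i), hence for all $K^\sharp$-covering sieves by induction on the rank. We conclude by \ref{sub:flat}(b).
\end{proof}

\begin{prop}\label{prop:site}
\begin{enumerate}[(i)]
\item The functor $\pi:(\cP,K^\sharp)\to(\cC,J)$ is a relative site, with cartesian lifts $(v,1_d):(c',d,uv)\to(c,d,u)$.
\item If a pair $(H,\beta)$ for $\pi$ is cartesian at these lifts, then $H\cong(H\iota)^\sharp$, compatibly with the transformations to $G\pi$.
\item The functor $l_{K^\sharp}$ inverts $\widehat w$ for every locally cartesian arrow $w$.
\item The functor $\iota:(\cD,K)\to(\cP,K^\sharp)$ is a morphism of sites which preserves locally cartesian arrows. Its associated pair satisfies $F^\sharp\cong l_{K^\sharp}$.
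\end{enumerate}
\end{prop}

\begin{proof}
The arrows $(v,1_d)$ are cartesian by inspection, and the sieves of type (1) make $\pi$ a comorphism. This proves (i). For (ii), use the cartesian arrow $(u,1_d):(c,d,u)\to\iota(d)$. For (iii), the sieves of type (3) make $y(\widehat w)$ locally surjective, and those of type (4) make it locally injective.

For (iv), the functor $q:\cP\to\cD$, $(c,d,u)\mapsto d$, is left adjoint to $\iota$. Hence $(l_{K^\sharp}\iota)_!$ is the functor $X\mapsto a_{K^\sharp}(X\circ q^{\op})$, which preserves finite limits. If $S$ is a $K$-covering sieve on $d$, then $\iota(S)$ generates the sieve of type (2) on $\iota(d)$ given by $S$. So $\iota$ is a morphism of sites.

Applying (ii) to $(l_{K^\sharp},\eta)$ gives $F^\sharp\cong l_{K^\sharp}$. By (iii) and Proposition \ref{prop:nu}(ii), the pair associated with $\iota$ is cartesian.
\end{proof}

\section{Inductive local fibrations and morphisms of relative toposes}\label{sec:main}

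There are two ways of making Theorem \ref{thm:BC} true for every comorphism: one can require more of the functors, or change the topos which classifies them. We present them in turn, and then determine when neither is needed.

\subsection{Preservation of locally cartesian families}

\begin{thm}\label{thm:families}
Let $p$ be any comorphism of sites, and $(F,\alpha)$ a flat continuous pair. The following are equivalent:
\begin{enumerate}[(i)]
\item The pair is relative.
\item Every $\nu_x$ is invertible.
\item The pair preserves locally cartesian families.
\item Every $\nu_x$ is an epimorphism.
\end{enumerate}
In particular, relative pairs are cartesian. Moreover, a morphism of sites $A$ between two arbitrary comorphisms, with $p'A\cong p$, induces a morphism of relative toposes if and only if it preserves locally cartesian families.
\end{thm}

\begin{proof}
Proposition \ref{prop:nu}(iii) gives (i)$\Rightarrow$(ii). For a locally cartesian family, $a_K$ sends $\coprod_jy(d_j)\to L_x$ to an epimorphism, so $F_!$ does too; this gives (ii)$\Rightarrow$(iii). For (iii)$\Rightarrow$(iv), use the family of all partial lifts.

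Assume (iv). In terms of elements, it says the following.
\begin{quote}
$(\ast)$ If $u:c\to p(d)$, $s\in F(d)$ and $z\in G(c)$ satisfy $G(u)z=\alpha(s)$, then locally there are a partial lift $(v,r):\iota(e)\to(c,d,u)$ and $s'\in F(e)$ with $F(r)s'=s$ and $G(v)\alpha(s')=z$.
\end{quote}
Since $F_!C_p^*$ and $g^*$ preserve colimits, it suffices to show that the arrow \eqref{eq:mate} is invertible. Write $[v,s]$ for the image of $s\in F(d)$ under the leg of the colimit indexed by $v:p(d)\to c$. Every element of the colimit is locally of this form, and
\[
[v,F(r)s']=[v\,p(r),s'],\qquad \widetilde\alpha[v,s]=G(v)\alpha(s).
\]

Let $z\in G(c)$. By flatness of $F$, there is locally an element $s$ of some $F(d)$. By flatness of $G$, there are locally arrows $k:c'\to c$ and $u:c'\to p(d)$, and an element $z'\in G(c')$, with $G(k)z'=z$ and $G(u)z'=\alpha(s)$. By $(\ast)$ we have locally $z'=G(v)\alpha(s')$, so that $z=\widetilde\alpha[kv,s']$. Thus \eqref{eq:mate} is an epimorphism.

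Now take two elements of the colimit with the same image. By flatness of $F$, they are locally of the form $[v_1,s]$ and $[v_2,s]$ with the same $s\in F(d)$. Then $G(v_1)\alpha(s)=G(v_2)\alpha(s)$. By flatness of $G$, there are locally $u:c'\to p(d)$ and $z\in G(c')$ with $v_1u=v_2u$ and $G(u)z=\alpha(s)$. By $(\ast)$ we have locally $s=F(r)s'$ with $p(r)=uv$. Hence
\[
[v_1,s]=[v_1uv,s']=[v_2uv,s']=[v_2,s].
\]
Thus \eqref{eq:mate} is a monomorphism, and (i) holds.

Finally, (ii) implies that the pair is cartesian, by Proposition \ref{prop:nu}(ii).
\end{proof}

\begin{remark}\label{rem:families}
Arrows do not suffice in general, nor do families of any bounded cardinality. Let $\cD$ be the poset consisting of an antichain $(e_j)_{j\in N}$ and a top element $\top$. Obtain $\cC$ by adding an element $c$ with $e_j<c<\top$. Let $p$ be the inclusion, with trivial topologies.

Take $\cG=\mathbf{Set}$, $G=\cC(c,-)$ and $F=\cD(\top,-)$. The unique $\alpha:F\Rightarrow Gp$ is invertible, so this flat pair is cartesian. The only lifting problem at which $\nu_x$ is not surjective is $c\le\top$, and a locally cartesian family on it contains every $e_j$. So the pair preserves all locally cartesian families of cardinality less than $|N|$, but is not relative.
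\end{remark}

\subsection{The topos classifying flat cartesian pairs}

\begin{thm}\label{thm:classifying}
Let $p$ be any comorphism of sites, and $C_\pi:\widehat{\cP}_{K^\sharp}\to\hC$ the relative topos of its lifting problems. For every relative topos $g$, restriction along $\iota$ gives an equivalence
\[
\Geom_{\hC}([g],[C_\pi])\simeq\FlatCart(p,g).
\]
\end{thm}

\begin{proof}
Every lifting problem for the fibration $\pi$ is of the form $x_w$ with $w=(v,1_d)$. By Theorem \ref{thm:families} and Proposition \ref{prop:nu}(ii), applied to $\pi$, the left-hand side is therefore equivalent to the category of flat continuous pairs $(H,\beta)$ for $\pi$ which are cartesian at the arrows $(v,1_d)$.

Let $(H,\beta)$ be such a pair. By Proposition \ref{prop:site}, $H\iota$ is flat and continuous, $H\cong(H\iota)^\sharp$, and $H$ inverts $\widehat w$ for each locally cartesian $w$. So $(H\iota,\beta\iota)$ lies in $\FlatCart(p,g)$.

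Conversely, let $(F,\alpha)$ lie in $\FlatCart(p,g)$. Then $F^\sharp$ is flat and continuous by Proposition \ref{prop:extension}. With its projection to $G\pi$, it is cartesian at the arrows $(v,1_d)$ by the pasting lemma. Both constructions are functorial, and the natural isomorphisms $F^\sharp\iota\cong F$ and $(H\iota)^\sharp\cong H$ show that they are quasi-inverse.
\end{proof}

\subsection{Relative Diaconescu's theorem for inductive local fibrations}

We can now determine the exact range of Theorem \ref{thm:BC}.

\begin{thm}\label{thm:main}
For a comorphism of sites $p:(\cD,K)\to(\cC,J)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is an inductive local fibration.
\item For every relative topos $g:\cG\to\hC$, restriction along $l_K$ is an equivalence
\[
\Geom_{\hC}([g],[C_p])\simeq\FlatCart(p,g).
\]
\item For every comorphism $p':(\cD',K')\to(\cC,J)$, a morphism of sites $A:(\cD,K)\to(\cD',K')$ with $p'A\cong p$ induces a morphism of relative toposes if and only if it preserves locally cartesian arrows.
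\item The statement in (iii) holds whenever $p'$ is a relative site.
\item The morphism of sites $\iota:(\cD,K)\to(\cP,K^\sharp)$ induces a morphism of relative toposes.
\end{enumerate}
\end{thm}

\begin{proof}
Relative pairs are always cartesian, so (ii) says that every flat continuous cartesian pair is relative.

Assume (i), and let $(F,\alpha)$ be such a pair. By Proposition \ref{prop:extension}(ii), $F^\sharp$ sends the covering sieve $\Sol_x$ to an epimorphic family. Each member of this family factors through $\nu_x$, so $\nu_x$ is an epimorphism. By Theorem \ref{thm:families}, the pair is relative. This proves (ii).

For (ii)$\Rightarrow$(iii), consider the pair associated with $A$. The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(v) follows from Proposition \ref{prop:site}(i) and (iv).

Assume (v). By Theorem \ref{thm:families}, each $\nu_x$ is an epimorphism for the pair associated with $\iota$. For this pair $F^\sharp\cong l_{K^\sharp}$, so $l_{K^\sharp}$ sends the partial lifts of $x$ to an epimorphic family. This means that $\Sol_x$ is $K^\sharp$-covering, which is (i).
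\end{proof}

By Proposition \ref{prop:locfib}, this theorem contains Theorem \ref{thm:BC}. Condition (iv) shows that restricting the targets to local fibrations, as in \cite{BC2}, would not enlarge the range.

\begin{remark}
Changes of base, as in \cite{BC3}, are included. Let $p':(\cD',K')\to(\cC',J')$ be a comorphism and $B:(\cC,J)\to(\cC',J')$ a morphism of sites. A functor $A$ with a transformation $p'A\Rightarrow Bp$ defines a pair over $\Sh(B)\circ C_{p'}$, to which Theorems \ref{thm:families} and \ref{thm:main}(ii) apply.
\end{remark}

\section{Comparison with local fibrations}\label{sec:comparison}

\subsection{Lifting on a covering of the terminal object}

A local fibration has local lifts at every object of $\cD$. Far fewer objects are needed.

\begin{prop}\label{prop:terminal}
Let $\cD_0$ be a set of objects of $\cD$ such that the $l_K(d)$, for $d\in\cD_0$, cover the terminal sheaf. Suppose that the lifting condition of Definition \ref{def:locfib} holds for all $u:c\to p(d)$ with $d\in\cD_0$. Then $p$ is an inductive local fibration.
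\end{prop}

\begin{proof}
We check Theorem \ref{thm:main}(ii). Let $(F,\alpha)$ be flat, continuous and cartesian, and fix $d\in\cD_0$. For each object $m:E\to l_Jp(d)$ of $\hC/l_Jp(d)$, the transformation $\widetilde\alpha$ induces an arrow
\[
\theta_m:F(d)\times_{F_!C_p^*l_Jp(d)}F_!C_p^*(E)\longrightarrow F(d)\times_{Gp(d)}g^*(E).
\]
Both sides preserve colimits in $m$. By Proposition \ref{prop:nu}(ii) and (iii), $\theta_m$ is invertible when $m=l_Jp(w)$ with $w:d'\to d$ locally cartesian.

The objects $l_J(u)$ generate the slice topos, and by hypothesis each is covered by objects $l_Jp(w)$. So the latter also generate, and every $\theta_m$ is invertible by \ref{sub:flat}(d). Taking for $m$ a projection $E\times l_Jp(d)\to l_Jp(d)$, we find that $1_{F(d)}\times\widetilde\alpha_E$ is invertible. The objects $F(d)$, for $d\in\cD_0$, cover the terminal object of $\cG$. Hence $\widetilde\alpha_E$ is invertible.
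\end{proof}

\begin{cor}\label{cor:reflection}
A comorphism of sites with a fully faithful right adjoint is an inductive local fibration.
\end{cor}

\begin{proof}
Let $\rho$ be the right adjoint and $\varepsilon$ the invertible counit. Let $\cD_0$ consist of the objects $\rho(c)$; every object of $\cD$ maps to one of them. The functor $p$ induces bijections $\cD(e,\rho(c))\cong\cC(p(e),p\rho(c))$, so all arrows between objects of $\cD_0$ are cartesian. For $u:c\to p\rho(c_0)$, the arrow $w=\rho(\varepsilon_{c_0}u)$ satisfies $p(w)=u\varepsilon_c$.
\end{proof}

\begin{remark}\label{rem:ab}
Let $p$ be the abelianization functor from finite groups to finite abelian groups (we take skeleta), with trivial topologies. It is an inductive local fibration by Corollary \ref{cor:reflection}.

It is not a local fibration. Otherwise the lifting problem $0\to p(S_3)$ would give a cartesian arrow $w:H\to S_3$ with $p(w)=0$. The universal property of $w$ would give $H\cong A_3\times p(H)$, hence $p(H)\cong A_3\times p(H)$. This is impossible for a finite group.
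\end{remark}

\subsection{Sites with pullbacks}

\begin{defn}
We call $p$ \emph{stable} if the pullbacks of locally cartesian arrows along arbitrary arrows exist in $\cD$ and are preserved by $p$.
\end{defn}

This is the case, in particular, when $\cD$ has finite limits and $p$ preserves them.

\begin{prop}\label{prop:stable}
If $p$ is stable, every elementary sieve is generated by a strict move. Hence every stable inductive local fibration is strict.
\end{prop}

\begin{proof}
The functors $l_K$ and $C_p^*l_Jp$ preserve the pullbacks in question. By the pasting lemma, a pullback of a locally cartesian arrow is therefore locally cartesian. We use the notation of Definition \ref{def:elementary}.

For type (3), let $w':d''=d\times_ee'\to d$ be the pullback of $w$ along $k$. Since $p$ preserves it, $u$ and $t$ define an arrow $u'':c\to p(d'')$. An arrow $(v,r)$ belongs to the sieve exactly when it factors through $(1_c,w'):(c,d'',u'')\to x$, the factorization being $(v,\langle r,k'\rangle)$.

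For type (4), the diagonal $e'\to e'\times_ee'$ is a section of a locally cartesian arrow, so it is locally cartesian. Its pullback $w':d''\to d$ along $\langle k_1,k_2\rangle$ is locally cartesian and is the equalizer of $k_1$ and $k_2$. Moreover $p(w')$ is the equalizer of $p(k_1)$ and $p(k_2)$, so $u=p(w')u''$ for a unique $u''$. As $p(w')$ is monic, the sieve is generated by $(1_c,w'):(c,d'',u'')\to x$.

The last assertion follows by induction on the rank, using Proposition \ref{prop:topology}.
\end{proof}

When, in addition, the coverings of $\cD$ come from the base, the hypothesis of Theorem \ref{thm:BC} becomes necessary.

\begin{prop}\label{prop:converse}
Suppose that $p$ is stable, and that each $K$-covering sieve contains a family of locally cartesian arrows whose image is $J$-covering. Then $p$ is an inductive local fibration if and only if it is a local fibration.
\end{prop}

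\begin{proof}
Call a family $((v_j,w_j):x_j\to x)$ \emph{horizontal} if the $w_j$ are locally cartesian and $(v_j)$ is $J$-covering. Identities are horizontal, and horizontal families compose.

Every elementary sieve contains a horizontal family. For type (1), take the arrows $(v,1_d)$ with $v\in R$. For types (3) and (4), use Proposition \ref{prop:stable}. For type (2), choose $(w_j)$ in $S$ as in the hypothesis, and take all arrows to $x$ of the form $(v,w_j)$. The arrows $v$ which occur form the pullback along $u$ of the sieve generated by the $p(w_j)$, so they cover. By induction on the rank, every $K^\sharp$-covering sieve contains a horizontal family.

Now suppose that $\Sol_x$ is covering, and choose in it a horizontal family $(v_j,w_j):(c_j,d_j,u_j)\to x$. Each member factors as $(v'_j,r_j)\circ(p(k_j)u_j,k_j)$, where $(v'_j,r_j)$ is a partial lift. Put $f_j=v'_jp(k_j):p(d_j)\to c$. Then
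\[
uf_j=p(r_jk_j)=p(w_j),\qquad f_ju_j=v_j .
\]
So $(f_j)$ is a $J$-covering family as required in Definition \ref{def:locfib}. The converse is Proposition \ref{prop:locfib}.
\end{proof}

\subsection{Ranks are unbounded}

We now show that no condition of bounded depth can replace the induction. Let $I$ be a linear order. Consider a poset $\cD_I$ with a top element $\top$ and two elements $m_i,t_i$ of each index $i\in I$, in which elements of smaller index lie below elements of larger index. We use two variants.
\begin{enumerate}[(a)]
\item We set $m_i<t_i$, so that $\cD_I$ is a chain. The $K$-covering sieves are the maximal ones and the sieves $\{e\mid e<m_i\}$ on $m_i$.
\item The elements $m_i$ and $t_i$ are incomparable, and $K$ is trivial.
\end{enumerate}
In (a), stability of $K$ under pullback is clear. Transitivity holds because each $e<m_i$ lies below some $t_j$ with $j<i$, and $t_j$ is covered only by its maximal sieve.

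Obtain $\cC_I$ from $\cD_I$ by adding elements $c_i$. The elements above $c_i$ are $\top$ and the $c_j,m_j,t_j$ with $j\ge i$, and no element of $\cD_I$ lies below $c_i$. We give $\cC_I$ the trivial topology, so that the inclusion $p_I:\cD_I\to\cC_I$ is a comorphism. In variant (a), both posets have finite meets and $p_I$ preserves them.

\begin{thm}\label{thm:rank}
In both variants, $p_I$ is an inductive local fibration if and only if $I$ is well-ordered. If $I$ is an ordinal and $i\in I$, the sieve $\Sol_x$ on the lifting problem $x=(c_i\le t_i)$ has rank at least $i$.
\end{thm}

\begin{proof}
Write lifting problems as couples $(c,d)$ with $c\le d$. Since $p_I$ is fully faithful, all arrows of $\cD_I$ are cartesian. If $c\in\cD_I$, the partial lift $\iota(c)\to(c,d)$ is a move, so $\Sol_{(c,d)}$ is covering. The problem $(c_i,d)$ has no partial lift, and the problems mapping to it are the $(c_j,e)$ with $j\le i$ and $c_j\le e\le d$. So $p_I$ is an inductive local fibration exactly when the empty sieve covers every $(c_i,d)$.

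Suppose that $I$ is well-ordered, and argue by induction on $i$. By transitivity, it suffices to cover $(c_i,d)$ by problems $(c_j,e)$ with $j<i$. In variant (a), use the move $(c_i,m_i)\to(c_i,d)$, followed by the sieve of type (2) given by $\{e\mid e<m_i\}$. In variant (b), intersect the two sieves of type (3) given by $m_i\le\top$ and $t_i\le\top$. In both cases every member $(c_j,e)$ has $e$ of index less than $i$, and hence $j<i$.

Conversely, we claim that for $j<i$ the arrow $(c_j,t_j)\to(c_i,d)$ belongs to every elementary sieve on $(c_i,d)$. The sieves of types (1) and (4) are maximal. Every $K$-covering sieve on $d$ contains $t_j$, which settles type (2). For type (3), given by $e'\le e$, we have $c_i\le e'$ and therefore $t_j\le e'$. This proves the claim.

Suppose that $p_I$ is an inductive local fibration, and let $\lambda_i$ be the least rank of the empty sieve on $(c_i,t_i)$. By the claim and Proposition \ref{prop:topology}, $\lambda_j<\lambda_i$ whenever $j<i$. Hence $I$ is well-ordered, and $\lambda_i\ge i$ when $I$ is an ordinal.
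\end{proof}

For trivial topologies, being a local fibration is a first-order property of a functor. The exact range of Theorem \ref{thm:BC} is of a different nature.

\begin{cor}
No sentence of $L_{\infty\omega}$, and in particular no set of first-order sentences, defines the functors between small categories which satisfy the conditions of Theorem \ref{thm:main} for the trivial topologies.
\end{cor}

\begin{proof}
In variant (b), the functor $p_I$ is first-order interpretable in $I$, uniformly for all $I$ with at least two elements. By Theorem \ref{thm:rank}, such a sentence would give a sentence of $L_{\infty\omega}$ defining the class of well-orderings. By a theorem of Lopez-Escobar \cite{LE}, no such sentence exists.
\end{proof}

\section{Indexed weak Diaconescu's theorem}\label{sec:weak}

We now drop flatness. The \emph{$\eta$-extension} of a continuous pair $(F,\alpha)$ over $g$ is the functor
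\[
(\hD/C_p^*)\to(\cG/g^*),\qquad (\kappa:X\to C_p^*E)\longmapsto(\widetilde\alpha_E\circ F_!(\kappa):F_!X\to g^*E).
\]
We call the pair \emph{indexed} if this functor is a morphism of fibrations. This is the condition for it to be the inverse image of an indexed weak geometric morphism \cite[\S6]{BC2}. For a functor $A$ between two local fibrations, \cite[Theorem 6.3.2]{BC2} states that the associated pair, if continuous, is indexed exactly when it is cartesian.

\subsection{The case of strict inductive local fibrations}

We begin with a variant of the reduction to generators in \cite[Proposition 6.3.1]{BC2}.

\begin{prop}\label{prop:indexed}
A continuous pair is indexed if and only if every $\nu_x$ is invertible. In particular, indexed pairs are cartesian, and a flat continuous pair is indexed if and only if it is relative.
\end{prop}

\begin{proof}
The pair is indexed when, for all $\kappa:X\to C_p^*E$ and $m:E'\to E$, the comparison arrow
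\[
\nu_{\kappa,m}:F_!(X\times_{C_p^*E}C_p^*E')\to F_!X\times_{g^*E}g^*E'
\]
is invertible. We have $\nu_{(c,d,u)}=\nu_{\eta_d,l_J(u)}$, so the condition is necessary.

Conversely, both sides preserve colimits in $\kappa$ and in $m$. The arrow $\kappa$ is the sheafification of a presheaf over $E\circ p^{\op}$, namely its pullback along $E\circ p^{\op}\to C_p^*E$. Writing this presheaf as a colimit of representables, we see that $\kappa$ is a colimit of objects $C_p^*(n)\circ\eta_d$ with $n:l_Jp(d)\to E$. For such an object, $\nu_{\kappa,m}$ is identified with $\nu_{\eta_d,n^*m}$. Finally, $n^*m$ is a colimit of objects $l_J(u)$ with $u:c\to p(d)$. So every $\nu_{\kappa,m}$ is invertible once the $\nu_x$ are.

The last assertions follow from Proposition \ref{prop:nu}(ii) and Theorem \ref{thm:families}.
\end{proof}

\begin{defn}
The comorphism $p$ has the \emph{weak Diaconescu property} if, over every relative topos, every continuous cartesian pair is indexed.
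\end{defn}

For such a $p$ and any comorphism $p'$, a continuous functor $A$ with $p'A\cong p$ induces an indexed weak geometric morphism if and only if it preserves locally cartesian arrows.

\begin{thm}\label{thm:weak}
Consider the following conditions on a comorphism $p$:
\begin{enumerate}[(i)]
\item $p$ is a strict inductive local fibration.
\item $p$ has the weak Diaconescu property.
\item $p$ is an inductive local fibration.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $p$ is stable, the three conditions are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{prop:indexed} and Theorem \ref{thm:main} give (ii)$\Rightarrow$(iii). For stable $p$, Proposition \ref{prop:stable} gives (iii)$\Rightarrow$(i).

Assume (i). Let $(F,\alpha)$ be a continuous cartesian pair and $Z$ an object of $\cG$. Consider the presheaves on $\cP$
\[
X(x)=\cG(F^\sharp(x),Z),\qquad Y(x)=\cG(F_!(L_x),Z)\cong\cG(F_!l_K^\sharp(x),Z),
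\]
and the morphism $\rho:X\to Y$ induced by $\nu$. It is bijective at the objects $\iota(e)$. We must show that it is bijective everywhere.

Apply Proposition \ref{prop:extension}(i) to $(F,\alpha)$ and to $(l_K,\eta)$. It shows that $X$ and $Y$ satisfy the sheaf condition for the sieves of types (1) and (2), and invert the strict moves $(1_c,w)$.

In particular, a section of $X$ is determined by its restrictions along any strict move. By induction, it is determined by its restrictions along any sieve which has a strict rank. Two sections of $X(x)$ with the same image under $\rho$ agree on all partial lifts, hence on $\Sol_x$, hence are equal. So $\rho$ is injective, and we regard $X$ as a subpresheaf of $Y$.

We now show, by induction on the strict rank of a sieve $R$ on $x$, that a section $s\in Y(x)$ whose restrictions along $R$ lie in $X$ lies itself in $X$. This is clear if $R$ is maximal. Otherwise, by induction, the restrictions of $s$ along some strict move lie in $X$. If the move is $(1_c,w)$, then $s$ lies in $X$, since both presheaves invert this arrow. If it generates a sieve $T$ of type (1) or (2), the restrictions of $s$ along $T$ form a matching family in $X$. This family glues in $X$, and its gluing equals $s$ by the sheaf condition for $Y$.

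Taking $R=\Sol_x$ shows that $\rho$ is surjective. As $Z$ is arbitrary, every $\nu_x$ is invertible, and (ii) follows from Proposition \ref{prop:indexed}.
\end{proof}

For $I$ a non-empty well-order, variant (a) of $p_I$ satisfies these three conditions without being a local fibration. By Theorem \ref{thm:rank}, the weak theorem also requires arbitrarily large ranks.

We also obtain an extension of \cite[Proposition 5.2.6]{BC2}, which treats continuous local fibrations.

\begin{cor}
If $p$ is continuous and has the weak Diaconescu property, then $C_p$ is locally connected. This applies to every continuous strict inductive local fibration.
\end{cor}

\begin{proof}
The pair $(l_Jp,1)$ over the identity of $\hC$ is continuous and cartesian at every arrow. For this pair, $F_!$ is left adjoint to $C_p^*$ and $\widetilde\alpha$ is the counit. The pair is indexed, so $C_p^*$ has an indexed left adjoint.
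\end{proof}

\subsection{The case of trivial topologies}

For trivial topologies, the weak Diaconescu property leads back to ordinary fibrations, which we understand in the sense of Street.

\begin{prop}\label{prop:trivial}
Suppose that $J$ and $K$ are trivial and that idempotents split in $\cD$. Then $p$ has the weak Diaconescu property if and only if it is a fibration.
\end{prop}

\begin{proof}
A fibration is a local fibration, so Proposition \ref{prop:locfib} and Theorem \ref{thm:weak} give one direction.

Conversely, fix $x=(c,d,u)$, and consider the point of $\widehat{\cC}$ given by $G=\cC(c,-)$. Let $F(e)$ be the set of couples $(t,\sigma)$, with $t:c\to p(e)$ and $\sigma:L_x\to y(e)$, such that
\[
p(\sigma(v,r))=tv\quad\text{for every partial lift }(v,r)\text{ of }x.
\]
Arrows of $\cD$ act by composition, and we put $\alpha(t,\sigma)=t$.

This pair is continuous, since $K$ is trivial. It is also cartesian. Indeed, let $k:e'\to e$ be cartesian, $(t,\sigma)\in F(e)$ and $p(k)t'=t$. Each $\sigma(v,r)$ factors through $k$ by a unique arrow $\sigma'(v,r)$ lying over $t'v$, and $\sigma'$ is natural by uniqueness. By the weak Diaconescu property, $\nu_x$ is therefore surjective.

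Apply this to the element $((u,\sigma_0),1_c)$ of $F^\sharp(x)$, where $\sigma_0(v,r)=r$. We obtain a partial lift $(v_0,r_0):\iota(e)\to x$ and $(t,\sigma)\in F(e)$ such that $v_0t=1_c$ and $r_0\sigma(v,r)=r$ for all $(v,r)$. Then $\sigma$ is a section of $(v_0,r_0):y(e)\to L_x$. Since idempotents split, $L_x$ is representable. Let $(v_1,w)\in L_x(d_1)$ be its universal element.

Write $(v_0,r_0)=(v_1p(n),wn)$ with $n:e\to d_1$, and put $m=\sigma(v_1,w)$. Then $p(m)=tv_1$, and $nm=1$ by universality. Hence
\[
v_1\,p(n)t=v_0t=1,\qquad p(n)t\,v_1=p(nm)=1 .
\]
So $v_1$ is invertible and $p(w)=uv_1$. The universality of $(v_1,w)$ now says that $w$ is cartesian.
\end{proof}

\begin{remark}
By Remark \ref{rem:ab} and Proposition \ref{prop:trivial}, the abelianization of finite groups satisfies the relative Diaconescu theorem but not the weak one. The two theorems, proved in \cite{BC2} under the same hypothesis, thus have different ranges. Theorem \ref{thm:main} determines the first for all sites. We have determined the second only under the hypotheses of Proposition \ref{prop:trivial} or for stable comorphisms. In general we only place it between conditions (i) and (iii) of Theorem \ref{thm:weak}.
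\end{remark}

\begin{thebibliography}{99}

\bibitem{BC1} L.~Bartoli and O.~Caramello, \emph{On morphisms of relative toposes}, arXiv:2310.20691 (2023).

\bibitem{BC2} L.~Bartoli and O.~Caramello, \emph{Local fibrations and morphisms of relative toposes}, arXiv:2507.14379 (2025).

\bibitem{BC3} L.~Bartoli and O.~Caramello, \emph{On fibred products of toposes}, arXiv:2509.07719 (2025).

\bibitem{Car} O.~Caramello, \emph{Denseness conditions, morphisms and equivalences of toposes}, arXiv:1906.08737 (2019).

\bibitem{CO} O.~Caramello and A.~Osmond, \emph{Morphisms and comorphisms of sites I: Double categories of sites}, arXiv:2505.08766 (2025).

\bibitem{CZ} O.~Caramello and R.~Zanfa, \emph{Relative topos theory via stacks}, arXiv:2107.04417 (2021).

\bibitem{Giraud} J.~Giraud, \emph{Classifying topos}, in: Toposes, Algebraic Geometry and Logic, Lecture Notes in Mathematics 274, Springer, 1972, 43--56.

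\bibitem{Illusie} L.~Illusie, \emph{Produits orient\'es}, Expos\'e XI in: Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).

\bibitem{LE} E.~G.~K.~Lopez-Escobar, \emph{On defining well-orderings}, Fundamenta Mathematicae 59 (1966), 13--21; addition, ibid., 299--300.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\end{thebibliography}

\end{document}
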